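\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{Asymptotic stability of ground states of coupled gKdV systems\\ with general homogeneous coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper deals with the Hamiltonian systems
\[
\partial_t u+\partial_x(D\partial_x^2u+\nabla F(u))=0,\qquad u(t,x)\in\R^n .
\]
For $D=\Id$ and any homogeneous polynomial $F$ of degree $3$, $4$ or $5$ which is positive somewhere, we prove that the set of ground states is asymptotically stable in the energy space. No nondegeneracy or spectral assumption is needed. Convergence to solitary waves also holds for all nearby systems, whose waves are in general not explicit.

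For two components, the solution converges to a single solitary wave unless the system is the complex modified KdV equation $\partial_tu+\partial_x(\partial_x^2u+|u|^2u)=0$. In that case, we prove that for a generic small perturbation in $H^1$, the polarization of the soliton goes around the circle infinitely many times.
\end{abstract}

\section{Introduction}

We study systems of coupled generalized Korteweg--de Vries (gKdV) equations
\begin{equation}\label{sys}
\partial_t u+\partial_x(D\partial_x^2u+f(u))=0,\qquad x\in\R,\quad u(t,x)\in\R^n,\quad f=\nabla F.
\end{equation}
Here $D$ is a symmetric positive definite matrix and $F$ is a polynomial with $F(u)=O(|u|^3)$ at $0$. A bound on the degree of $F$ is fixed throughout, so that the pair $S=(D,F)$ varies in a finite dimensional space. Systems of this form describe interacting internal waves (Gear and Grimshaw \cite{GG}), Rossby waves (Majda and Biello \cite{MB}) and lower hybrid waves in plasmas (Karney, Sen and Chu \cite{KSC}).

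The Cauchy problem is locally well-posed in $H^1$ (see Remark 4), and the flow preserves
\[
M(u)=\int|u|^2,\qquad E(u)=\frac12\int Du_x\cdot u_x-\int F(u).
\]
A \emph{profile} of speed $c>0$ is a nonzero solution $\varphi\in H^1$ of $D\varphi''+f(\varphi)=c\varphi$. It gives the solitary wave $\varphi(x-ct)$.

Fix a reference system $S_0=(D_0,F_0)$, where $F_0$ is homogeneous of degree $p+1\ge3$, and set $f_0=\nabla F_0$. Let $Q$ be the even positive $H^1$ solution of $Q''+Q^p=Q$, and $Q_c(x)=c^{1/(p-1)}Q(\sqrt c\,x)$. We call a vector $a\neq0$ \emph{admissible} if
\begin{itemize}
\item[(i)] $D_0a=a$ and $f_0(a)=a$, so that $aQ_c$ is a profile of $S_0$;
\item[(ii)] $a^\perp$ has an orthonormal basis of common eigenvectors of $D_0$ and $F_0''(a)$, and each corresponding pair of eigenvalues $(d,\theta)$ satisfies
\begin{equation}\label{Ldt}
\mathcal L_{d,\theta}:=-d\,\partial_x^2+1-\theta Q^{p-1}\ \ge\ 0 .
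\end{equation}
\end{itemize}
For $D_0=\Id$, condition (ii) means $F_0''(a)\le \Id$ on $a^\perp$, because $\mathcal L_{1,1}Q=0$. The operators \eqref{Ldt} are allowed to have a kernel. By scaling, we work near the speed $1$. For a nonempty compact set $K$ of admissible vectors, put
\[
\dist_K(w)=\inf\{\|w-aQ(\cdot-r)\|_{H^1}:\ a\in K,\ r\in\R\}.
\]

Our first theorem describes the solutions that remain close to this family.

\begin{theorem}[Asymptotic stability]\label{T1}
There exists $\alpha_0>0$ with the following property. Let $|S-S_0|\le\alpha_0$, and let $u$ be an $H^1$ solution of \eqref{sys} such that $\dist_K(u(t))\le\alpha_0$ for all $t\ge0$. Then, for some $C^1$ function $\rho$, the set $\Omega$ of weak $H^1$ limit points of $u(t,\cdot+\rho(t))$ as $t\to+\infty$ satisfies the following.
\begin{enumerate}
\item \emph{Convergence to solitary waves.} $\Omega$ is a compact connected subset of $H^1$ made of profiles, and
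\begin{equation}\label{conv}
\lim_{t\to+\infty}\ \inf_{\varphi\in\Omega}\|u(t)-\varphi(\cdot-\rho(t))\|_{H^1(x>t/10)}=0 .
\end{equation}
\item \emph{Convergence of the speed.} $M$ and $E$ are constant on $\Omega$. If $F$ is homogeneous of degree $p+1$ and $p\ne5$, all elements of $\Omega$ have the same speed $c_+$.
\item \emph{Form of the limits.} If $S=S_0$ and $D_0=\Id$, every element of $\Omega$ is of the form $aQ_c$ with $f_0(a)=a$.
\end{enumerate}
\end{theorem}

For subcritical ground states, closeness is only needed at $t=0$. Let $D_0=\Id$ and suppose that $\gamma=(p+1)\max_{|e|=1}F_0(e)$ is positive; otherwise $S_0$ has no profile. The ground states of speed $c$ are the translates of $aQ_c$ with $a$ in
\[
K_*=\{\gamma^{-1/(p-1)}e:\ |e|=1,\ (p+1)F_0(e)=\gamma\}.
\]
For this type of characterization, see Correia \cite{Co} and Gomes and Pastor \cite{GP}.

\begin{corollary}[Ground states]\label{C1}
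Let $D_0=\Id$, $p\in\{2,3,4\}$ and $\gamma>0$. There exists $\alpha_1>0$ such that, if $|S-S_0|<\alpha_1$ and $\dist_{K_*}(u(0))<\alpha_1$, the solution is global and the conclusions of Theorem \ref{T1} hold. If $S=S_0$, there are $c_+>0$ and $a(t)\in K_*$ such that
\begin{equation}\label{convgs}
u(t)-a(t)Q_{c_+}(\cdot-\rho(t))\to0\quad\text{in }H^1(x>t/10)\text{ as }t\to+\infty .
\end{equation}
If moreover $K_*$ is finite, $a(t)$ can be taken constant.
\end{corollary}

Theorem \ref{T1} is deduced from a classification of the localized solutions.

\begin{theorem}[Nonlinear Liouville property]\label{T2}
Let $\sigma,C_0>0$. There exists $\alpha_2>0$ with the following property. Let $|S-S_0|\le\alpha_2$, and let $u\in L^\infty(\R,H^1)$ solve \eqref{sys} in the sense of distributions. Suppose that, for a Lipschitz function $\rho$ with $|\rho'-1|\le\alpha_2$ and for all $t\in\R$,
\[
\inf_{a\in K}\|u(t,\cdot+\rho(t))-aQ\|_{H^1}\le\alpha_2,\qquad \|e^{\sigma|x|}u(t,x+\rho(t))\|_{H^1}\le C_0 .
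\]
Then $u$ is a solitary wave.
\end{theorem}

If $n=2$, the restriction of $F_0$ to the circle is a trigonometric polynomial. In Corollary \ref{C1}, the set $K_*$ is then finite unless $F_0$ is a multiple of $|u|^4$. The exceptional system is the complex modified KdV equation of \cite{KSC},
\begin{equation}\label{cm}
\partial_tu+\partial_x(\partial_x^2u+|u|^2u)=0,\qquad u(t,x)\in\mathbb C,
\end{equation}
for which $K_*$ is the unit circle. Here the polarization $a(t)$ typically has no limit.

\begin{theorem}[Generic non-convergence of the polarization]\label{T3}
For equation \eqref{cm} and $\alpha_1$ small, there is a dense $G_\delta$ subset of $\{u_0\in H^1:\dist_{K_*}(u_0)<\alpha_1\}$ on which
\[
\Omega=\{e^{i\theta}Q_{c_+}:\ \theta\in\R\}.
\]
\end{theorem}

For a single equation, asymptotic stability was obtained by Pego and Weinstein \cite{PW} in weighted spaces, and by Martel and Merle \cite{MM01,MM05,MM08} in the energy space. For coupled KdV equations, the results known to us concern orbital or spectral stability. We mention Alarcon, Angulo and Montenegro \cite{AAM} for $F=(u_1u_2)^{k+1}$, Bona, Chen and Karakashian \cite{BCK} for quadratic nonlinearities, and Wright and Scheel \cite{WS} for weak coupling. Instability in supercritical cases is studied in \cite{GP}, and Ling and Su \cite{LS} prove orbital stability of multi-solitons for an integrable system different from \eqref{cm}. Asymptotic stability is known for some Boussinesq systems whose stationary equation reduces to a scalar one; see for instance \cite{BCDM}. We know of no earlier asymptotic stability theorem in the energy space for coupled systems \eqref{sys}, including \eqref{cm}.

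The reduction to a Liouville property by monotonicity is the method of \cite{MM01}. The dual problem was introduced by Martel \cite{Ma} for the linearized equation. We use a variant of its nonlinear form from \cite{MM08}, and the identity \eqref{virpar} from these two papers.

The new difficulty is that $K_*$ may consist of degenerate maxima, and need not be a manifold. The kernel of the linearized operator can then be larger than the tangent space to any family of solitary waves, so it cannot be removed by modulation. We therefore never subtract a solitary wave in the proof of Theorem \ref{T2}. We normalize the dual variable $cu-Du_{xx}-f(u)$ and pass to the limit. The transverse dual equations have no nonzero localized solution, whether or not \eqref{Ldt} has a kernel.

Theorem \ref{T3} has a different source. Equation \eqref{cm} formally conserves $\int u$, and also a nonlocal charge associated with phase invariance. These two laws force the soliton to turn when it crosses a long wave of given integral, however small the $H^1$ norm of that wave.

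\medskip\noindent\emph{Remark 1.} Corollary \ref{C1} covers all Hamiltonian quadratic couplings with equal or nearly equal dispersions. An example is the Majda--Biello system, $F=\frac12u_1u_2^2$ and $D=\mathrm{diag}(1,d)$, with $d$ near $1$. After rescaling, the corollary also covers small waves for a polynomial $F$ whose term of lowest degree is $F_0$.

\medskip\noindent\emph{Remark 2.} When the dispersions are far from equal, we only treat neighborhoods of the waves described by (i) and (ii). General ground states of such systems are not covered.

\medskip\noindent\emph{Remark 3.} For the KdV equation, $\rho(t)-c_+t$ may diverge \cite{MM05}, but the recentered solution has a single limit. Theorem \ref{T3} shows that this last property can fail generically for a system.

\medskip\noindent\emph{Remark 4.} After diagonalizing $D$, the contraction argument of Kenig, Ponce and Vega \cite[Theorem 2.1]{KPV} applies to \eqref{sys} in $H^1$. Indeed, it only uses linear estimates for each component and the bound $|f(u)_{xx}|\le C(|u||u_{xx}|+|u_x|^2)$ for bounded $u$; see \cite{AAM,GP}. The existence time depends only on the $H^1$ norm, the flow is continuous, and higher regularity persists. The term $H^1$ solution refers to these solutions.

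\medskip

Section 2 contains preliminary facts. Theorem \ref{T2} is proved in Section 3, Theorem \ref{T1} and Corollary \ref{C1} in Section 4, and Theorem \ref{T3} in Section 5. The monotonicity computations are in Appendix A. We write $\langle\cdot,\cdot\rangle$ for the real $L^2$ scalar product.

\section{Preliminary results}

\subsection{The stationary system}

\begin{lemma}\label{Lprof}
Let $S=S_0$ and $D_0=\Id$. If $\varphi$ is a profile and $\dist_K(\varphi)$ is small enough, then $\varphi=a'Q_c(\cdot-r)$, where $f_0(a')=a'$ and $a'$ is close to $K$.
\end{lemma}

\noindent\emph{Proof.} The speed $c=\langle\varphi''+f_0(\varphi),\varphi\rangle/M(\varphi)$ is close to $1$. After scaling and translation, we may assume $c=1$ and $\|\varphi-aQ\|_{H^1}=o(1)$ with $a\in K$. Let $e$ be the unit vector in the direction of $\int Q^p\varphi$, and let $\Pi$ be the orthogonal projection on $e^\perp$. Write $\varphi=qe+z$ with $z=\Pi\varphi$, so that $\int Q^pz=0$. Set
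\[
g=|a|^p\,\Pi f_0(e),\qquad \Theta=|a|^{p-1}\,\Pi F_0''(e)\Pi\le 1+o(1).
\]
Since $q-|a|Q$ and $z$ are $o(1)$ in $H^1$, Taylor's formula gives
\[
-z''+z-Q^{p-1}\Theta z=Q^pg+o(1)\big(|g|+\|z\|_{H^1}\big)\quad\text{in }L^2 .
\]
Integrate against $Q$. The left side gives $(1-\Theta)\int Q^pz=0$, hence $|g|\le o(1)\|z\|_{H^1}$. Next, take the scalar product with $z$. The operator $\mathcal L_{1,1}$ is nonnegative, with kernel $\R Q$ and essential spectrum $[1,\infty)$, so it is coercive on the orthogonal of $Q^p$. Thus $z=0$ and $g=0$. It remains that $q''+(f_0(e)\cdot e)q^p=q$, and the lemma follows. \hfill$\square$

\subsection{Orbital stability of the ground states}

\begin{lemma}\label{Lorb}
In the setting of Corollary \ref{C1}, the vectors of $K_*$ are admissible. For each $\alpha>0$, if $|S-S_0|+\dist_{K_*}(u(0))$ is small enough, then $u$ is global and $\dist_{K_*}(u(t))<\alpha$ for all $t$.
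\end{lemma}

\noindent\emph{Proof.} Multiplying $u$ by a constant, we reduce to $\gamma=1$. Then $F_0(u)\le|u|^{p+1}/(p+1)$, with equality on $K_*$. Comparing first and second derivatives at a point of $K_*$ gives (i) and (ii).

Suppose that the second claim fails. Let $E_0$ be the energy of $S_0$, and $\mathcal E(q)=\int\frac12q_x^2-\frac{1}{p+1}|q|^{p+1}$. By continuity in time and the conservation laws, there are $w_j$ with
\[
\dist_{K_*}(w_j)=\alpha,\qquad M(w_j)\to M(Q),\qquad E_0(w_j)\to\mathcal E(Q).
\]
We have
\[
E_0(w)=\mathcal E(|w|)+\frac12\int\big(|w_x|^2-(|w|_x)^2\big)+\int\Big(\frac{|w|^{p+1}}{p+1}-F_0(w)\Big),
\]
and both integrals are nonnegative. For $p<5$, $Q$ minimizes $\mathcal E$ at fixed $L^2$ norm, and nonnegative minimizing sequences converge to $Q$ in $H^1$ up to translations (Cazenave and Lions \cite{CL}). So we may assume $|w_j|\to Q$ in $H^1$, and both integrals tend to $0$.

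A weak limit of $w_j$ has the form $Qe(x)$ with $|e|=1$, and
\[
\int Q_x^2+\int Q^2|e_x|^2\le\lim\int|\partial_xw_j|^2=\int Q_x^2 .
\]
Hence $e$ is constant, the convergence is strong, and $e\in K_*$. This contradicts $\dist_{K_*}(w_j)=\alpha$. \hfill$\square$

\subsection{Position of the wave and limit solutions}

\begin{lemma}\label{Lmod}
Let $\alpha$ be small, $|S-S_0|\le\alpha$, and let $u$ be an $H^1$ solution with $\dist_K(u(t))\le\alpha$ for $t\ge0$. There is a $C^1$ function $\rho$ such that $\int|u(t,x+\rho(t))|^2Q'(x)\,dx=0$ and
\begin{equation}\label{mod}
\inf_{a\in K}\|u(t,\cdot+\rho(t))-aQ\|_{H^1}\le\omega(\alpha),\qquad|\rho'(t)-1|\le\omega(\alpha),
\end{equation}
where $\omega(\alpha)\to0$ as $\alpha\to0$. Moreover, $\rho(t)$ is a continuous function of $u(t)\in H^1$.
\end{lemma}

\noindent\emph{Proof.} For $w=aQ$, the function $r\mapsto\int|w|^2Q'(x-r)$ vanishes at $r=0$, with derivative $2|a|^2\int Q(Q')^2>0$. For $w$ near $aQ$, it has a unique zero near $0$, which depends continuously on $w$. Any two translation parameters that almost realize $\dist_K(u(t))$ are close to each other, so this defines $\rho(t)$ without ambiguity. By \eqref{K1} and the implicit function theorem, $\rho$ is $C^1$, and $U=u(t,\cdot+\rho(t))$ satisfies
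\[
\rho'\int|U|^2Q''=\int\big(-3DU_x\cdot U_x+2U\cdot f(U)-2F(U)\big)Q''+\int(DU\cdot U)Q^{(4)} .
\]
Thus $\rho'$ is a continuous function of $(S,U)$, equal to $1$ at $(S_0,aQ)$. \hfill$\square$

\medskip

We always assume $\omega(\alpha)\le\frac14$. The next construction is used in Sections 4 and 5.

\begin{lemma}\label{Llim}
Let $u_j$ be solutions of one system as in Lemma \ref{Lmod}, and let $t_j\to+\infty$. Along a subsequence,
\[
u_j(t_j+t,x+\rho_j(t_j))\to\tilde u(t,x),\qquad\rho_j(t_j+t)-\rho_j(t_j)\to\tilde\rho(t)
\]
locally uniformly, and the first convergence holds weakly in $H^1$ for each $t\in\R$. The limit $\tilde u\in L^\infty(\R,H^1)$ is a distribution solution, $\tilde\rho$ is Lipschitz, and $(\tilde u,\tilde\rho)$ satisfies \eqref{mod} on $\R$.
\end{lemma}

\noindent\emph{Proof.} The functions are bounded in $H^1$ and their time derivatives are bounded in $H^{-2}$. Apply Ascoli's theorem and the weak lower semicontinuity of the norm. \hfill$\square$

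\section{Rigidity results}

Decreasing $\sigma$ if necessary, we assume $\sigma^2|D|\le\frac14$. Define
\[
\|g\|_{X^s}=\|e^{\sigma x}g\|_{H^s}+\|e^{-\sigma x}g\|_{H^s}.
\]
The embedding $X^{s+1}\subset H^s$ is compact, and $X^s$ is an algebra for $s\ge1$.

\subsection{Linear Liouville property}

\begin{proposition}\label{Plin}
Let $a$ be admissible and $\kappa\in L^\infty(\R)$. Suppose that $W\in L^\infty(\R,X^s)$ for all $s$, and that
\begin{equation}\label{lin}
\partial_tW=\big(-D_0\partial_x^2+1-Q^{p-1}F_0''(a)\big)W_x+\kappa(t)\,aQ,\qquad\langle W,aQ\rangle=\langle W,aQ'\rangle=0 .
\end{equation}
Then $W=0$.
\end{proposition}

\noindent\emph{Proof.} By homogeneity, $F_0''(a)a=pa$. So \eqref{lin} splits into scalar equations, in the basis formed by $a/|a|$ and the vectors in (ii). Let $V=\theta Q^{p-1}$ and $\partial_tw=\mathcal L_{d,\theta}w_x$. For a weight $\phi(x)$, integration by parts gives
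\begin{equation}\label{vir}
\frac d{dt}\int\phi w^2=-\int3d\,\phi'w_x^2-\int\big(\phi-d\,\phi''-V\phi\big)'w^2 .
\end{equation}

\emph{Component along $a$.} Here $d=1$ and $\theta=p$. Take $\phi=\mu=-Q'/Q=\tanh\frac{(p-1)x}2$. The term containing $\kappa$ does not contribute, since $\int\mu Qw=-\int Q'w=0$. The relation $\mathcal L_{1,p}Q'=0$ reads $\mu-\mu''-V\mu=\mu^3-3\mu\mu'$. Therefore, as in \cite{Ma,MM08},
\begin{equation}\label{virpar}
\frac d{dt}\int\mu w^2=-3\int\mu'(w_x+\mu w)^2 .
\end{equation}
The right side vanishes only when $w$ is a multiple of $Q$. As $w\perp Q$, this means $w=0$.

\emph{Transverse components with $\theta\ge0$.} Here $xV'\le0$. By \eqref{vir} and \eqref{Ldt},
\[
\frac d{dt}\int xw^2=-\langle\mathcal L_{d,\theta}w,w\rangle-2d\int w_x^2+\int xV'w^2\le-2d\int w_x^2 .
\]

\emph{Transverse components with $\theta<0$.} Here $V\le0$ and $xV'\ge0$. From $\partial_tw_x=\partial_x(\mathcal L_{d,\theta}w_x)$ we get
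\[
\frac d{dt}\int xw_x^2=-3d\int w_{xx}^2-\int(1-V+xV')w_x^2\le-\int w_x^2 .
\]

In each case we have a bounded functional $\mathcal V$ with $\mathcal V'\le-\mathcal D(w)$, where $\mathcal D\ge0$ is continuous on $H^1$ and, under the constraints, vanishes only at $0$. Hence $\mathcal D(w(t))$ is integrable on $\R$. The orbit is precompact in $H^1$, so $w\to0$ in $H^1$ along two sequences of times tending to $+\infty$ and $-\infty$. By the uniform exponential decay, $\mathcal V\to0$ along these sequences. Since $\mathcal V$ is monotone, it is identically zero. Thus $\mathcal D(w)=0$ and $w=0$. \hfill$\square$

\subsection{Nonlinear Liouville property -- Proof of Theorem \ref{T2}}

Given $\rho$ with $|\rho'-1|\le\frac14$, set $\|w\|_{\mathcal X^s}=\sup_{t\in\R}\|w(t,\cdot+\rho(t))\|_{X^s}$. The following lemma expresses Kato's smoothing effect in exponentially weighted spaces \cite{Ka}.

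\begin{lemma}\label{Lsm}
If $w\in\mathcal X^0$ and $\partial_tw+Dw_{xxx}=g\in\mathcal X^s$, then $\|w\|_{\mathcal X^{s+3/2}}\le C\|g\|_{\mathcal X^s}$.
\end{lemma}

\noindent\emph{Proof.} Let $d$ be an eigenvalue of $D$ and $\tau>0$. The operator $e^{\sigma x}e^{-\tau d\partial_x^3}e^{-\sigma x}$ is a Fourier multiplier of modulus $e^{-\tau d(3\sigma\xi^2-\sigma^3)}$. Also, $\rho(t)-\rho(t-\tau)\ge\frac34\tau$. Hence, for $\nu\ge0$,
\[
\|e^{\sigma(x-\rho(t))}e^{-\tau D\partial_x^3}g\|_{H^{s+\nu}}\le C(1+\tau^{-\nu/2})e^{-\sigma\tau/2}\|e^{\sigma(x-\rho(t-\tau))}g\|_{H^s}.
\]
Write Duhamel's formula on $[t-\tau,t]$ and let $\tau\to\infty$. The free term tends to $0$ in the weighted $L^2$ norm. The integral converges for $\nu=\frac32$, which gives the bound with the weight $e^{\sigma x}$. The bound with $e^{-\sigma x}$ follows from the symmetry $(t,x)\mapsto(-t,-x)$. \hfill$\square$

\medskip

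Let $u$ be as in Theorem \ref{T2}. If $u\in\mathcal X^s$ with $s\ge1$, then $f(u)_x\in\mathcal X^{s-1}$, and so $u\in\mathcal X^{s+1/2}$. By induction,
\begin{equation}\label{smooth}
\|u\|_{\mathcal X^s}\le C_s\quad\text{for all }s,
\end{equation}
with constants that are uniform for small $\alpha_2$. In particular, $u$ is smooth.

\begin{lemma}[Dual problem]\label{Ldual}
Define
\[
c(t)=\frac{\langle Du_{xx}+f(u),u\rangle}{M(u)},\qquad v=c(t)u-Du_{xx}-f(u),\qquad N=\sup_t\|v(t)\|_{L^2}.
\]
Then $\langle v,u\rangle=\langle v,u_x\rangle=0$, and
\begin{gather}
\partial_tu=v_x-cu_x,\qquad\partial_tv+Dv_{xxx}+f'(u)v_x=c'u,\label{dual}\\
\|c'\|_{L^\infty}+\|v\|_{\mathcal X^s}\le C_sN\quad\text{for all }s.\label{dualb}
\end{gather}
\end{lemma}

\noindent\emph{Proof.} The first orthogonality is the definition of $c$. The second holds because $v\cdot u_x$ is a derivative. The first equation in \eqref{dual} is \eqref{sys}. For the second, write
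\[
\partial_tv=c'u+(c-D\partial_x^2-f'(u))(v_x-cu_x)
\]
and use $(c-D\partial_x^2-f'(u))u_x=v_x$.

Next, $\langle\partial_tv,u\rangle=-\langle v,\partial_tu\rangle=0$. Therefore
\[
c'M(u)=-\langle v,Du_{xxx}+(f'(u)u)_x\rangle,
\]
and $|c'|\le CN$. Since $f'(0)=0$, all derivatives of $e^{\pm\sigma(x-\rho)}f'(u)$ in $x$ are bounded, by \eqref{smooth}. We know from \eqref{smooth} that $v\in\mathcal X^0$, so Lemma \ref{Lsm} gives
\[
\|v\|_{\mathcal X^{s+1/2}}\le C\|c'u-f'(u)v_x\|_{\mathcal X^{s-1}}\le C_s\big(N+\sup_t\|v(t)\|_{H^s}\big).
\]
Induction starting from $s=0$ proves \eqref{dualb}. \hfill$\square$

\medskip\noindent\emph{Proof of Theorem \ref{T2}.} If $N=0$, then $c$ is constant and $u$ is a solitary wave, by \eqref{dual}. Suppose that the theorem is false. We obtain $S_j\to S_0$ and solutions $u_j$ satisfying the hypotheses with $\alpha_2=1/j$, for which $N_j>0$. After a translation in time, $\|v_j(0)\|_{L^2}\ge N_j/2$. Set
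\[
U_j=u_j(t,\cdot+\rho_j(t)),\qquad W_j=N_j^{-1}v_j(t,\cdot+\rho_j(t)),\qquad\kappa_j=c_j'/N_j .
\]
By \eqref{smooth} and interpolation, $\inf_{a\in K}\|U_j(t)-aQ\|_{H^s}\to0$ for every $s$, uniformly in $t$. It follows that $c_j\to1$ uniformly and $N_j\to0$. Then
\[
\partial_tU_j=N_j\partial_xW_j+(\rho_j'-c_j)\partial_xU_j\to0 .
\]
So, along a subsequence, $U_j(t)\to aQ$ locally uniformly in $t$, for a vector $a\in K$ that does not depend on $t$.

Moreover,
\[
\partial_tW_j=\big(-D_j\partial_x^2+\rho_j'-f_j'(U_j)\big)\partial_xW_j+\kappa_jU_j .
\]
By \eqref{dualb} and Ascoli's theorem, we may assume that $W_j\to W$ in $C_{\rm loc}(\R,H^s)$ for all $s$, and that $\kappa_j\to\kappa$ weak-$*$ in $L^\infty$. The limit satisfies the hypotheses of Proposition \ref{Plin}, and $\|W(0)\|_{L^2}\ge\frac12$. This is a contradiction. \hfill$\square$

\section{Asymptotic stability -- Proof of Theorem \ref{T1}}

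Let $\psi$ be the weight and $k$ the constant defined in Appendix A, and let $\beta=\frac1{10}$. The letter $G$ denotes either of the two conserved densities
\begin{equation}\label{dens}
|u|^2,\qquad h(u)=Du_x\cdot u_x-2F(u)+\tfrac12|u|^2 .
\end{equation}
We set
\[
I_G(t)=\int G(u(t))\,\psi(x-\beta t)\,dx .
\]

\begin{proposition}[Localization]\label{Ploc}
Under the assumptions of Theorem \ref{T1}, $I_G(t)$ has a limit $\ell_G$ as $t\to+\infty$. For all $A>0$,
\begin{equation}\label{loc}
\limsup_{t\to+\infty}\int_{|x-\rho(t)|>A}\big(|u_x|^2+|u|^2\big)(t,x)\,\psi(x-\beta t)\,dx\le Ce^{-kA},
\end{equation}
where $C$ does not depend on $u$, $S$ or the small constant $\alpha_0$.
\end{proposition}

\noindent\emph{Proof of Theorem \ref{T1}, given Proposition \ref{Ploc}.} Let $t_j\to+\infty$. Apply Lemma \ref{Llim} to obtain a limit $\tilde u$ of $u^j(t,x)=u(t_j+t,x+\rho(t_j))$. By \eqref{loc}, $\tilde u$ satisfies the decay hypothesis of Theorem \ref{T2} with $\sigma=k/4$ and a constant $C_0$ independent of $\alpha_0$. If $\alpha_0$ is small, it follows that $\tilde u(t,x)=\varphi(x-ct)$ for a profile $\varphi$.

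We now show that the convergence is strong. By Lemma \ref{Lmono} with $y=\rho$, the sequence $u^j$ is bounded in $L^2_{\rm loc}(\R,H^2_{\rm loc})$. By interpolation, it converges in $L^2_{\rm loc}(\R,H^1_{\rm loc})$. So, along a subsequence and for some $t$, $u^j(t)\to\tilde u(t)$ in $H^1_{\rm loc}$. Together with \eqref{loc}, this gives
\begin{equation}\label{ell}
\ell_G=\lim_jI_G(t_j+t)=\int G(\varphi).
\end{equation}
Let $\psi_j=\psi(\cdot+\rho(t_j)-\beta t_j)$, which tends to $1$ locally uniformly. Then $\sqrt{\psi_j}\,u^j(0)\rightharpoonup\varphi$ and $\sqrt{\psi_j}\,\partial_xu^j(0)\rightharpoonup\varphi'$ in $L^2$.

For $G=|u|^2$, the relation $I_G(t_j)\to\int G(\varphi)$ shows that the first convergence is strong. Hence $\int F(u^j(0))\psi_j\to\int F(\varphi)$. The same relation for $G=h$ then shows that the second convergence is strong. Since $\psi\ge\frac12$ on $\R_+$,
\[
\|u(t_j)-\varphi(\cdot-\rho(t_j))\|_{H^1(x>\beta t_j)}\to0 .
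\]
The sequence $t_j$ was arbitrary, so $\Omega$ consists of profiles and \eqref{conv} holds.

The set $\Omega$ is the limit set of a bounded continuous curve, so it is weakly compact and weakly connected. By \eqref{smooth}, it is precompact in $H^1$. It is therefore compact and connected for the strong topology. This proves part 1.

By \eqref{ell}, $M$ and $E$ are constant on $\Omega$. If $F$ is homogeneous of degree $p+1$, a profile satisfies
\[
\int D\varphi'\cdot\varphi'+cM(\varphi)=(p+1)\int F(\varphi),\qquad D\varphi'\cdot\varphi'=c|\varphi|^2-2F(\varphi).
\]
Thus $E(\varphi)=\frac{p-5}{2(p+3)}\,cM(\varphi)$, and part 2 follows. Part 3 follows from Lemma \ref{Lprof}; the translation parameter is $0$ because $\int|\varphi|^2Q'=0$. \hfill$\square$

\medskip\noindent\emph{Proof of Corollary \ref{C1}.} By Lemma \ref{Lorb}, Theorem \ref{T1} applies with $K=K_*$. If $S=S_0$, each element of $\Omega$ is of the form $aQ_{c_+}$, where $a$ is close to $K_*$ and $a/|a|$ is a critical point of $F_0$ on the sphere. A polynomial has finitely many critical values on the sphere. So $a\in K_*$ when $\alpha_1$ is small, and \eqref{convgs} follows. If $K_*$ is finite, the connected set $\Omega$ is a single point. \hfill$\square$

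\medskip\noindent\emph{Proof of Proposition \ref{Ploc}.} We apply Lemma \ref{Lmono} along three lines.

\emph{Step 1. Existence of $\ell_G$.} Take $y(t)=\beta t$. Since $\rho(t)-\beta t\ge\rho(0)+t/2$,
\begin{equation}\label{almost}
I_G(t)\le I_G(s)+Ce^{-k\rho(0)}e^{-ks/2}\qquad(t\ge s\ge0).
\end{equation}
As $I_G$ is bounded, it converges.

\emph{Step 2. Decay on the right.} Take $y(t)=\rho(t_0)+A-\frac12(t_0-t)$ on $[0,t_0]$. Then $y-\rho\ge A+\frac14(t_0-t)$, and $y(0)\to+\infty$ as $t_0\to+\infty$. Hence
\[
\limsup_{t_0\to+\infty}\int G(u(t_0))\,\psi(x-\rho(t_0)-A)\le Ce^{-kA}.
\]

\emph{Step 3. Decay on the left.} For large $t_0$, the line $y(t)=\rho(t_0)-A+\frac1{20}(t-t_0)$ meets the line $\beta t$ at a time $t_1>t_0$. Along it, $\rho-y\ge A+\frac12(t-t_0)$. Hence
\[
I_G(t_1)\le\int G(u(t_0))\,\psi(x-\rho(t_0)+A)+Ce^{-kA}.
\]
By Step 1, $I_G(t_0)-I_G(t_1)\to0$. We obtain
\[
\limsup_{t_0\to+\infty}\int G(u(t_0))\big[\psi(x-\beta t_0)-\psi(x-\rho(t_0)+A)\big]\le Ce^{-kA}.
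\]
The bracket is nonnegative. Since $\psi$ is log-concave, the ratio $\psi(x-\rho(t_0)+A)/\psi(x-\beta t_0)$ increases with $x$. For large $t_0$, this ratio is at most $\frac23$ at $x=\rho(t_0)-A$. So the bracket is at least $\frac13\psi(x-\beta t_0)$ for $x\le\rho(t_0)-A$.

Finally, $u$ is bounded, so $|u_x|^2+|u|^2\le C_1h(u)+C_2|u|^2$ pointwise, with $C_1,C_2>0$. Steps 2 and 3 give \eqref{loc}. \hfill$\square$

\section{The complex modified KdV case -- Proof of Theorem \ref{T3}}

In this section $u$ solves \eqref{cm}, and $K=K_*$ is the unit circle. We write
\[
z\wedge z'=\operatorname{Im}(\bar zz'),\qquad H(u)=\int h(u),\qquad m=\int Q_c=\sqrt2\,\pi .
\]
The number $m$ does not depend on $c$, and $h(u)\ge0$ wherever $|u|\le1$. Let $\mathcal B=\{\dist_K<\alpha_1\}$. For $u(0)\in\mathcal B$, define a continuous phase $\theta(t)$ by
\[
e(t)=e^{i\theta(t)}=\frac{\int u(t,x+\rho(t))Q(x)\,dx}{\big|\int u(t,x+\rho(t))Q(x)\,dx\big|}.
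\]

\begin{proposition}\label{Pturn}
For every $N\ge0$, the set $\mathcal U_N$ of data in $\mathcal B$ such that $\theta(t'')-\theta(t')>2\pi$ for some $t''>t'>N$ is dense in $\mathcal B$.
\end{proposition}

\noindent\emph{Proof of Theorem \ref{T3}, given Proposition \ref{Pturn}.} Each $\mathcal U_N$ is open, by continuity of the flow. By Baire's theorem, $\bigcap_{N\in\mathbb N}\mathcal U_N$ is a dense $G_\delta$. For data in this set, $e(t)$ takes each value of the circle at arbitrarily large times. Since $a(t)-e(t)\to0$ in \eqref{convgs}, the theorem follows. \hfill$\square$

\medskip

The proof of the proposition uses a one-sided form of the stability estimate.

\begin{lemma}\label{Lco}
Let $\dist_K(w)$ and $|c-1|$ be small. Suppose that $M(w)\le M(Q_c)+\varepsilon^2$ and $H(w)\le H(Q_c)+\varepsilon^2$, with $0<\varepsilon\le1$. Then $\|w-eQ_c(\cdot-r)\|_{H^1}\le C\varepsilon$ for some $|e|=1$ and $r\in\R$.
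\end{lemma}

\noindent\emph{Proof.} Choose $c'$ with $M(Q_{c'})=M(w)$. The functionals $M$ and $E$ are those of the cubic Schr\"odinger equation, for which Weinstein \cite{We} proved
\[
\inf_{e,r}\|w-eQ_{c'}(\cdot-r)\|_{H^1}^2\le C\big(E(w)-E(Q_{c'})\big)=\tfrac C2\big(H(w)-H(Q_{c'})\big).
\]
In particular, $H(Q_{c'})\le H(Q_c)+\varepsilon^2$. Now $M(Q_c)=4\sqrt c$ and $H(Q_c)=2\sqrt c-\frac43c^{3/2}$ have derivatives $2$ and $-1$ at $c=1$. The two upper bounds therefore give $|c'-c|\le C\varepsilon^2$, and the lemma follows. \hfill$\square$

\medskip\noindent\emph{Proof of Proposition \ref{Pturn}.} It suffices to approximate $u_0\in\mathcal B\cap C_c^\infty$. Let $u$ be the corresponding solution, and let $c=c_+$ be its final speed.

\medskip\emph{Step 1. The perturbation.} Let $\delta>0$ be a small absolute constant, and let $J\ge5\pi m/\delta$ be an integer. Let $R$ be large. Below, $C$ and $O(\cdot)$ are independent of $\delta$, $J$ and $R$. The constants in $O_\delta(\cdot)$ may depend on $\delta$ and $J$, and $o(\cdot)$ refers to $R\to\infty$ with $\delta$ and $J$ fixed.

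Take a real $b_0\in C_c^\infty((\frac14,\frac34))$ with $\int b_0=1$. Put $R_j=2^{-j}R$, $x_0=0$, $x_{j+1}=x_j+R_j$, and
\[
b(x)=\sum_{j=0}^{J-1}\frac{\delta\,\tau_j}{R_j}\,b_0\Big(\frac{x-x_j}{R_j}\Big),\qquad\tau_j=e^{ij\delta/m}.
\]
Let $w$ solve \eqref{cm} with $w(0)=b$. By the conservation laws, $\|w(t)\|_{H^1}=O_\delta(R^{-1/2})$ for all $t$. Since $M(w(t))=M(b)$, we have for $0\le t\le3R$
\begin{equation}\label{frozen}
\|w(t)-b\|_{L^2}^2=-2\int_0^t\big(\langle b''',w\rangle+\langle b',|w|^2w\rangle\big)\,dt'=O_\delta(R^{-5/2}).
\end{equation}

For $T>0$ and $y\in\R$, consider the data $u_0+w(-T,\cdot-y)$. They are within $O_\delta(R^{-1/2})$ of $u_0$, and so lie in $\mathcal B$. The position at time $T$ of the corresponding solution is a bounded continuous function of $y$. This function has a fixed point $y_T$, and $y_T\ge\frac34T-C(u_0)$. Let $u^T$ be the solution for $y=y_T$, and $\rho^T$ its position.

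By Lemma \ref{Llim}, along a sequence $T\to\infty$,
\[
u^T(T+t,x+y_T)\to\tilde u(t,x),\qquad\tilde\rho(0)=0 .
\]
The polarizations converge locally uniformly to the polarization $\tilde e=e^{i\tilde\theta}$ of $\tilde u$. It is enough to show, for all large $R$, that $\tilde\theta$ increases by at least $3\pi$ on some time interval. Indeed, this gives $u^T(0)\in\mathcal U_N$ for large $T$ in the sequence.

\medskip\emph{Step 2. Mass and energy of the limit.} We claim that, for all $t$,
\begin{equation}\label{MH}
M(\tilde u(t))\le M(Q_c)+M(b),\qquad H(\tilde u(t))\le H(Q_c)+H(b).
\end{equation}
Apply the last assertion of Lemma \ref{Lmono} to the small solution $w(-t,-x)$, with $y(t)=(T+t)/4$. It shows that $\|w(-T)\|_{L^2(x<-T/2)}\to0$. Hence $w(-T,\cdot-y_T)\rightharpoonup0$ in $H^1$, and
\[
\int G(u^T(0))\to\int G(u_0)+\int G(b).
\]

For fixed $s$, we have $u^T(s)\rightharpoonup u(s)$. To see this, note that any limit of $u^T$ is a distribution solution $u+z\in L^\infty H^1$ with $z(0)=0$. Since $u$ is smooth, regularization in $x$ justifies the estimate
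\[
\frac d{dt}\|z\|_{L^2}^2=-2\langle u_x,f(u+z)-f(u)-f'(u)z\rangle\le C\|u_x\|_{L^\infty}\|z\|_{L^2}^2 ,
\]
so $z=0$.

The densities $G(u^T(s))$ are nonnegative outside a bounded interval independent of $T$. On bounded intervals, the terms without derivatives converge. Lower semicontinuity therefore applies to $\int G(u^T(s))(1-\psi(x-\beta s))$. With the conservation laws, it gives
\[
\limsup_{T}I_G^T(s)\le I_G(s)+\int G(b),
\]
where $I_G^T$ is the functional of $u^T$. By the same lower semicontinuity at time $T+t$, and by \eqref{almost},
\[
\int G(\tilde u(t))\le\liminf_TI_G^T(T+t)\le I_G(s)+\int G(b)+C(u_0)e^{-ks/2}.
\]
Let $s\to\infty$ and use \eqref{ell}. This proves \eqref{MH}.

\medskip\emph{Step 3. The limit in front of the soliton.} We claim that, for all $t$,
\begin{equation}\label{front}
\int|\tilde u(t)-w(t)|^2e^{k(x-\tilde\rho(t))}\,dx\le C .
\end{equation}
Let $w^T=w(t-T,x-y_T)$, $z=u^T-w^T$ and $\phi=e^{k(x-\rho^T(t))}$. Then $z(0)=u_0$, and
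\[
\partial_tz+\partial_x(z_{xx}+|z|^2z+g)=0,\qquad|g|\le C\|w\|_{L^\infty}|z| .
\]
It follows that
\begin{equation}\label{wz}
\frac d{dt}\int|z|^2\phi=k\int\Big(-3|z_x|^2-\big((\rho^T)'-k^2\big)|z|^2+\tfrac32|z|^4\Big)\phi+2\langle g,(z\phi)_x\rangle .
\end{equation}
The weighted integrals are finite. Indeed, $|z|^2z+g=Az$, where $A=\int_0^1f'(w^T+sz)\,ds$ is a symmetric real matrix, and $A$, $A_x$ are bounded on bounded time intervals. Gronwall's lemma with the weights $\phi/(1+\phi/L)$, followed by $L\to\infty$, then justifies \eqref{wz}.

For large $R$, the last term in \eqref{wz} is absorbed by the negative terms. Outside a fixed interval around $\rho^T$, we have $|z|^2\le\frac1{10}$. Since $(\rho^T)'\ge\frac34$ and $k\le\frac1{10}$, the right side of \eqref{wz} is at most $-\frac k2\int|z|^2\phi+C$. Integrating and letting $T\to\infty$ gives \eqref{front}.

Put $\ell=R^{1/2}$. By \eqref{frozen} and \eqref{front}, for $0\le t\le3R$,
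\begin{equation}\label{ahead}
\|\tilde u(t)-b\|_{L^2(x>\tilde\rho(t)+\ell)}=O_\delta(R^{-5/4}).
\end{equation}

\medskip\emph{Step 4. Size of the remainder during one crossing.} Define $t_j$ by $\tilde\rho(t_j)=x_j$, so that $0=t_0<\dots<t_J\le3R$. Fix $j<J$ and $t\in[t_j,t_{j+1}]$. Let $b^+$ be the sum of the terms of $b$ of index greater than $j$. Then $M(b)-M(b^+)\le C\delta^2/R_j$.

Let $0\le\zeta\le1$ be a cutoff at scale $\ell$, equal to $1$ for $x\le x_{j+1}+2\ell$ and to $0$ for $x\ge x_{j+1}+3\ell$. By \eqref{ahead},
\[
\int(1-\zeta^2)|\tilde u|^2=M(b^+)+o(R^{-1}).
\]
On $\{x>x_{j+1}+\ell\}$, the $L^2$ norm of $\tilde u$ is $O_\delta(R^{-1/2})$. Its $L^\infty$ norm there is $o(1)$, by the $H^1$ bound. Using $\int|(\zeta\tilde u)_x|^2=\int\zeta^2|\tilde u_x|^2-\int\zeta\zeta''|\tilde u|^2$, we find
\[
M(\zeta\tilde u)=M(\tilde u)-M(b^+)+o(R^{-1}),\qquad H(\zeta\tilde u)\le H(\tilde u)-\tfrac12M(b^+)+o(R^{-1}).
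\]
Also, $H(b)=\frac12M(b)+o(R^{-1})$. By \eqref{MH} and Lemma \ref{Lco},
\begin{equation}\label{dec}
\zeta\tilde u(t)=\tilde e(t)\,Q_c(\cdot-r(t))+\eta(t),\qquad\|\eta(t)\|_{H^1}\le C\varepsilon,\qquad\varepsilon=\delta R_j^{-1/2}.
\end{equation}
Here $|r-\tilde\rho|\le1$, by \eqref{mod}. The unit number given by Lemma \ref{Lco} differs from $\tilde e(t)$ by $O(\varepsilon)$, and we have replaced it by $\tilde e(t)$.

\medskip\emph{Step 5. Two almost conserved quantities.} Let $\chi$ be a cutoff at scale $\ell$, equal to $1$ on $[x_j-\ell,x_{j+1}+\ell]$ and supported in $[x_j-2\ell,x_{j+1}+2\ell]$. Set $U=\chi\tilde u$ and $P(x)=\int\operatorname{sgn}(x-y)U(y)\,dy$, and define
\[
\mathcal A=\int U,\qquad\mathcal C=\frac12\int P\wedge U=\iint_{y<x}U(y)\wedge U(x)\,dy\,dx .
\]
With $Z=\tilde u_{xx}+|\tilde u|^2\tilde u$, we have $\partial_tU=-(\chi Z)_x+\chi'Z$. This distribution is compactly supported and bounded in $H^{-2}$, while $P$ is bounded in $H^2_{\rm loc}$. We may therefore differentiate $\mathcal A$ and $\mathcal C$. Using $P_x=2U$ and $\tilde u\wedge Z=(\tilde u\wedge\tilde u_x)_x$, we get
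\begin{align*}
\mathcal A'&=\int\chi'''\tilde u+\int\chi'|\tilde u|^2\tilde u,\\
\mathcal C'&=-4\int\chi\chi'\,\tilde u\wedge\tilde u_x+\int(\chi'P)_{xx}\wedge\tilde u+\int\chi'|\tilde u|^2P\wedge\tilde u .
\end{align*}
By \eqref{dec}, $\|\chi\eta\|_{L^1}\le C\delta$ and $|P|\le C$. Moreover, the $H^1$ norm of $\tilde u$ on the two intervals where $\chi$ varies is $O(\varepsilon)$. Thus
\[
|\mathcal A'|+|\mathcal C'|\le C(\varepsilon\ell^{-5/2}+\varepsilon^2\ell^{-1})=o(R^{-1}).
\]
So $\mathcal A$ and $\mathcal C$ vary by $o(1)$ on $[t_j,t_{j+1}]$.

Let $B_\pm(t)=\int_{\pm(x-r(t))>0}\chi\eta(t)$, so that $B_\pm=O(\delta)$. The function $\int\operatorname{sgn}(x-y)Q_c(y)\,dy-m\operatorname{sgn}x$ belongs to $L^2$. Inserting \eqref{dec}, we obtain
\begin{equation}\label{AC}
\mathcal A=m\tilde e+B_++B_-+o(1),\qquad\mathcal C=m\,\tilde e\wedge(B_+-B_-)+O(\delta^2)+o(1).
\end{equation}
In particular, $\tilde\theta$ varies by $O(\delta)$ on $[t_j,t_{j+1}]$.

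\medskip\emph{Step 6. Rotation of the soliton.} An interval of length $O(\ell)$ contributes $O(\ell^{1/2}\varepsilon)=o(1)$ to $B_\pm$. Together with \eqref{ahead}, this gives
\[
B_-(t_j)=o(1),\qquad B_+(t_j)=\delta\tau_j+o(1),\qquad B_+(t_{j+1})=o(1).
\]
Write $e_j=\tilde e(t_j)$, and take $R$ so large that the $o(1)$ terms are at most $\delta^2$. By \eqref{AC}, the almost conservation of $\mathcal A$ and of $\mathcal C$ gives, respectively,
\begin{align*}
B_-(t_{j+1})&=m(e_j-e_{j+1})+\delta\tau_j+O(\delta^2),\\
\delta\,e_j\wedge\tau_j&=-e_{j+1}\wedge B_-(t_{j+1})+O(\delta^2).
\end{align*}
Since $e_{j+1}-e_j=O(\delta)$, we conclude that
\[
m\,e_j\wedge e_{j+1}=2\delta\,e_j\wedge\tau_j+O(\delta^2).
\]
In terms of $\vartheta_j=\tilde\theta(t_j)-j\delta/m$, this reads
\[
\vartheta_{j+1}-\vartheta_j=-\frac\delta m\,(1+2\sin\vartheta_j)+O(\delta^2).
\]
Choose $\vartheta_*\in(\vartheta_0-2\pi,\vartheta_0]$ with $\sin\vartheta_*=-1$. For small $\delta$, each increment is less than $\frac12$ in absolute value, and it is positive when $\vartheta_*\le\vartheta_j\le\vartheta_*+\frac12$. By induction, $\vartheta_j\ge\vartheta_*$ for all $j\le J$. Therefore
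\[
\tilde\theta(t_J)-\tilde\theta(0)\ge J\delta/m-2\pi\ge3\pi ,
\]
which is what Step 1 required. \hfill$\square$

\appendix
\section{Monotonicity results}

This appendix adapts the estimates of \cite{MM01,MM05} to systems. Fix $0<k\le\frac1{10}$ such that $k^2|D|\le\frac1{50}$ for $D$ near $D_0$. Set
\[
\psi(x)=\frac2\pi\arctan e^{kx},\qquad\text{so that}\qquad\psi'=\frac k{\pi\cosh kx},\qquad|\psi'''|\le k^2\psi' .
\]
The function $\psi'$ is log-concave, and hence so is $\psi$. For a smooth solution and a weight $\phi(x)$,
\begin{align}
\frac d{dt}\int|u|^2\phi&=\int\big(-3Du_x\cdot u_x+2u\cdot f(u)-2F(u)\big)\phi'+\int(Du\cdot u)\phi''',\label{K1}\\
\frac d{dt}\int\big(Du_x\cdot u_x-2F(u)\big)\phi&=\int\big(-|Du_{xx}+f(u)|^2-2|Du_{xx}|^2\big)\phi'\nonumber\\
&\quad+2\int\big(f'(u)u_x\cdot Du_x\big)\phi'+\int|Du_x|^2\phi'''.\label{K2}
\end{align}
By approximation, \eqref{K1} holds for $H^1$ solutions. When $\phi'\ge0$, the integrated form of \eqref{K2} holds for them as an inequality.

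\begin{lemma}\label{Lmono}
Let $u$ be as in Lemma \ref{Lmod}, with $\alpha$ small. Let $y$ be $C^1$ on $[t_1,t_2]$, with $\frac1{20}\le y'\le2$. For both densities \eqref{dens},
\[
\Big[\int G(u(t))\,\psi(x-y(t))\,dx\Big]_{t_1}^{t_2}\le C\int_{t_1}^{t_2}e^{-k|y(t)-\rho(t)|}\,dt .
\]
For $G=h$, one may add $2\int_{t_1}^{t_2}\int|Du_{xx}|^2\psi'(x-y(t))\,dx\,dt$ to the left side. If instead $u$ is a solution that is small in $L^\infty_tH^1_x$, the inequality holds with $0$ on the right.
\end{lemma}

\noindent\emph{Proof.} We have $k^2Du\cdot u\le\frac1{50}|u|^2$ and $k^2|Du_x|^2\le\frac1{50}Du_x\cdot u_x$. The terms with $\psi'''$ are thus absorbed by those coming from the motion of the weight. By \eqref{K1} and \eqref{K2}, for some $\nu>0$,
\[
\frac d{dt}\int G(u)\,\psi(x-y)\le\int\big(-\nu+C|u|\big)\big(|u|^2+|u_x|^2\big)\psi'(x-y),
\]
with the additional term $-2\int|Du_{xx}|^2\psi'(x-y)$ when $G=h$. The right side is nonpositive for a small solution.

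In the other case, \eqref{mod} provides $A_0$ such that $C|u|\le\nu$ for $|x-\rho|\ge A_0$. For $|x-\rho|\le A_0$, we have $\psi'(x-y)\le Ce^{-k|y-\rho|}$. The $H^1$ bound on $u$ and integration in time complete the proof. \hfill$\square$

\end{document}
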